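\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Galois groups for the H\'enon map]
{Galois groups and cycle statistics\\ of the area-preserving H\'enon map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the orbits of odd period of the area-preserving quadratic H\'enon family.
We prove that the polynomial defining the symmetric cycles of any odd period has the full
symmetric group as its Galois group, and that different periods are independent.
We also prove that the asymmetric cycles of each odd period $t\geq7$ form a single
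irreducible curve. It follows that, over large finite fields and at large odd periods,
these maps obey two predictions of the random involution model of Roberts and Vivaldi:
repeated periods follow a Poisson law, and almost all cycles are symmetric.
Modulo 2 the periodic orbits are torsion points of the Carlitz module, and the proofs
exploit the failure of this structure to lift modulo 4.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the arithmetic of the periodic orbits of a reversible map,
and its effect on the dynamics over finite fields. We consider the area-preserving
H\'enon map $L=H\circ G$, the product of the involutions
\begin{equation}\label{eq:Henon}
G:(x,y)\mapsto(y,x)\hskip 40pt H:(x,y)\mapsto(x,-y+x^2+a).
\end{equation}
Its orbits are the sequences of points $(x_i,x_{i+1})$ with
\begin{equation}\label{eq:x}
x_{i+1}+x_{i-1}=x_i^2+a.
\end{equation}
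A {\it $t$-cycle\/} is an orbit of minimal period $t$. It is {\it symmetric\/} if $G$ maps
it to itself, and {\it asymmetric\/} otherwise. Over $\CC$, nearly all cycles of large
period are asymmetric.

Over a finite field $\FF_q$, Roberts and Vivaldi \cite{RV05} observed the opposite.
They also found that the number of cycles of a given period follows a Poisson law, and they
conjectured a universal distribution for the scaled periods. In \cite{RV09} they proved all
three properties for a model in which $G$ and $H$ are random involutions of $q^2$ points,
with $q$ fixed points each. For fixed $t$ and large $q$, the number of symmetric $t$-cycles
in this model is Poisson with mean $1$, and the mean number of asymmetric $t$-cycles is $1/t$.

They also identified what is needed to pass from the model to the map. A symmetric cycle
of odd period $t$ has exactly one point of the form $(x,x)$. When $a$ is an indeterminate,
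these values of $x$ are the roots of a monic polynomial $\Phi_t\in\ZZ[a][x]$, of degree
$$
d_t=\sum_{n\mid t}\mu(t/n)\,2^{(n+1)/2}
\hskip 30pt (d_1,d_3,d_5,\ldots=2,2,6,14,28,62,\ldots),
$$
where $\mu$ is the M\"obius function. If the Galois group of $\Phi_t$ is the symmetric group
$S_{d_t}$, then Chebotarev's theorem gives the probability of $i$ symmetric $t$-cycles as
\begin{equation}\label{eq:nu}
\nu(t,i)=\frac1{i!}\sum_{j=0}^{d_t-i}\frac{(-1)^j}{j!},
\end{equation}
which tends to $e^{-1}/i!$ as $t\to\infty$. Roberts and Vivaldi checked the hypothesis for $t=5$
and $a=1$, and expected $\Phi_t$ to be typically irreducible with a large Galois group
\cite[section 3]{RV09}. We prove this for every odd period, and we treat the asymmetric
cycles as well. The following statement combines theorems \ref{theorem:Symmetric} and
\ref{theorem:Asymmetric} below.

\bigskip
\noindent{\bf Theorem A.} {\sl Let $a$ be an indeterminate.
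\begin{enumerate}
\item[(i)] For every finite set $\cT$ of odd periods, the Galois group of
$\prod_{t\in\cT}\Phi_t$ over $\CC(a)$ is $\prod_{t\in\cT}S_{d_t}$.
\item[(ii)] For every odd $t\geq7$, all points of asymmetric $t$-cycles are conjugate over $\CC(a)$.
\end{enumerate}}
\bigskip

There are no asymmetric cycles of period $1$, $3$ or $5$. For odd $t\geq7$, the theorem shows that
the curve of points of minimal period $t$ in $(x,y,a)$-space has exactly $t+1$ irreducible
components, of which $t$ are symmetric. The remaining one carries nearly all of the degree,
but over a large finite field each component has about the same number of points.
This explains the contrast between $\CC$ and $\FF_q$, and it gives the following statistics.

\bigskip
\noindent{\bf Theorem B.} {\sl
\begin{enumerate}
\item[(i)] Fix a finite set $\cT$ of odd periods. Let $\FF_q$ have sufficiently large characteristic,
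and choose $a\in\FF_q$ uniformly. The probability that $L$ has exactly $i_t$ symmetric
$t$-cycles in $\FF_q^2$ for each $t\in\cT$ is
$$
\prod_{t\in\cT}\nu(t,i_t)+O_\cT(q^{-1/2}).
$$
For $t\in\cT$ with $t\geq7$, the mean number of asymmetric $t$-cycles is $1/t+O_\cT(q^{-1/2})$.
\item[(ii)] Fix an odd $t\geq7$. For all but finitely many integers $a$, the Galois group of $\Phi_t$
over $\QQ$ is $S_{d_t}$, the primes $p$ for which $L$ has exactly $i$ symmetric $t$-cycles
in $\FF_p^2$ have density $\nu(t,i)$, and the primes for which it has an asymmetric $t$-cycle
have density at most $2/t$.
\end{enumerate}}
\bigskip

Thus the total number of $t$-cycles converges in law to a Poisson variable of mean $1$, when
first the field and then the odd period tend to infinity. We do not treat even periods,
nor periods that grow with the field.

The prototype of theorem A is Bousch's theorem \cite{Bousch} for the polynomials $x^2+c$:
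the curves of periodic points are irreducible, and their Galois groups are as large as the dynamics
allows. See \cite{Morton,BuffTan} for other proofs and extensions, and \cite{Doyle} for the
reductions of these curves. Analogues in higher dimension \cite{Fakhruddin,GT} concern large
parameter spaces, which contain maps built from one-dimensional ones. Similarly, the
two-parameter H\'enon family degenerates to $x^2+c$ as the Jacobian tends to zero.
The area-preserving family has no such degeneration. For this family, Endler and Gallas \cite{EG}
computed the splitting of the cycles by symmetry type at low periods, MacKay and Shardlow \cite{MS}
counted bifurcations, and Arai \cite{Arai} obtained information on the monodromy by rigorous
computation. To our knowledge, even the irreducibility of $\Phi_t$ was known only for small $t$.

In section \ref{section:Two} we show that the orbit equations become additive modulo 2, which
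produces a large abelian subgroup of the Galois group. In section \ref{section:Four} we show that the
equations modulo 4 force the orbits of this subgroup to merge. This is the main step.
Sections \ref{section:Symmetric} and \ref{section:Asymmetric} deduce theorem A,
section \ref{section:Statistics} proves theorem B, and section \ref{section:Remarks} lists what remains open.

\section{Periodic orbits modulo 2}\label{section:Two}

Throughout, $t$ is odd and indices belong to $\ZZ/t\ZZ$. The substitution $a=T-T^2/4$,
$x_i=u_i+T/2$ moves a fixed point to the origin, and turns (\ref{eq:x}) into
\begin{equation}\label{eq:u}
u_{i+1}+u_{i-1}=Tu_i+u_i^2.
\end{equation}
By a {\it solution\/} we mean a $t$-periodic solution. The ring defined by (\ref{eq:u}) is spanned
over $\ZZ[T]$ by the square-free monomials in the $u_i$. So the solutions are integral over $\ZZ[T]$
(likewise the $x_i$ over $\ZZ[a]$), and there are at most $2^t$ of them.
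For $v_i=u_i/T$ the equations read $v_i+v_i^2=T^{-1}(v_{i+1}+v_{i-1})$, and Hensel's lemma shows that
\begin{equation}\label{eq:Infinity}
\mbox{there are $2^t$ distinct solutions, all with entries in $\QQ((1/T))$.}
\end{equation}
The field they generate therefore contains no algebraic numbers outside $\QQ$. Hence their Galois groups
over $K(T)$ and over $K(a)$ do not depend on the field of constants $K$ of characteristic zero.

A $t$-cycle is symmetric if and only if $u_{n-i}=u_i$ for some $n$ and all $i$, and $n$ is then unique
modulo $t$. Call a solution {\it even\/} if $u_{-i}=u_i$. Since $t$ is odd, the symmetric $t$-cycles,
and so the roots of $\Phi_t$, correspond bijectively to the even solutions of minimal period $t$.

Let $k=\overline{\FF}_2$, and let $W$ be its ring of Witt vectors: a complete discrete valuation
ring with uniformizer $2$ and residue field $k$. Put $K=W[1/2]$. Let $\cL$ be the field generated over
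$K(T)$ by all solutions, and let $\Gamma={\rm Gal}(\cL/K(T))$. Choose a primitive $t$-th root of unity
$\zeta\in W$, and write
$$
u_i=\sum_jc_j\zeta^{ij}\hskip 40pt \lambda_j=\zeta^j+\zeta^{-j}.
$$
Then (\ref{eq:u}) becomes
\begin{equation}\label{eq:c}
(\lambda_r-T)c_r=\sum_jc_jc_{r-j}=c_{r/2}^2+2B_r(c),
\hskip 30pt B_r(c)=\sum_{\{j,j'\}}c_jc_{j'},
\end{equation}
where the last sum runs over the unordered pairs with $j+j'=r$ and $j\neq j'$.

We keep the symbols $\zeta,\lambda_j$ for their images in $k$, where $\lambda_j=\lambda_{j'}$ only if
$j'=\pm j$. Modulo 2 the system is
\begin{equation}\label{eq:cbar}
(\lambda_r-T)c_r=c_{r/2}^2.
\end{equation}
The right side of (\ref{eq:u}) is then the action of $T$ in the Carlitz module, and the next lemma
is a case of the classical theory of its torsion fields \cite{Hayes}. We give the direct proof.

A {\it class\/} is an orbit in $\ZZ/t\ZZ$ under multiplication by $2$ and $-1$. For a class $C$ and $r\in C$,
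let $Q=Q_C=2^e$, where $e\geq1$ is least with $2^er=\pm r$. Thus $Q=2$ if $r$ has order 1 or 3,
$Q=4$ for order 5, $Q=8$ for order 7 or 9, and $Q\geq16$ otherwise. Define the weights
$$
w_r(\pm2^ir)=2^i\quad(0\leq i<e),\hskip 40pt w_r(j)=0\quad(j\notin C).
$$
Let
$$
E=\{\alpha\in k^{\ZZ/t\ZZ}:\ \alpha_{2j}=\alpha_j^2\mbox{ for all }j\},
\hskip 25pt E^+=\{\alpha\in E:\ \alpha_{-j}=\alpha_j\mbox{ for all }j\}.
$$
These are rings under componentwise operations, with $2^t$ and $2^{(t+1)/2}$ elements.
The unit group of $E^+$ is $U=\prod_CU_C$, where $g\mapsto g_r$ identifies $U_C$ with $\FF_Q^*$.

\begin{lemma}\label{lemma:Labels}
The system (\ref{eq:cbar}) has a solution $\gamma$, algebraic over $k(T)$, with
$\gamma_j=\gamma_{-j}\neq0$ for all $j$. Its solutions are the $\alpha\gamma$ with $\alpha\in E$,
and their Galois group over $k(T)$ is $U$, acting by multiplication.
If $T=\lambda_r-\sigma^{Q-1}$, then $\gamma_j$ lies in $k[[\sigma]]$ and vanishes to order $w_r(j)$.
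\end{lemma}

\begin{proof}
On the class of $r$, the relations $\gamma_{2j}=\gamma_j^2/(\lambda_{2j}-T)$ and $\gamma_{-j}=\gamma_j$
express all entries in terms of $\gamma_r$. They are consistent precisely when
$$
\gamma_r^{Q-1}=(\lambda_r-T)\prod_{i=1}^{e-1}(\lambda_{2^ir}-T)^{2^{e-i}}.
$$
This Kummer extension of degree $Q-1$ is totally ramified at $T=\lambda_r$, where the extensions
belonging to the other classes are unramified. This gives the Galois group and the orders of vanishing.
Finally, $\alpha\gamma$ solves (\ref{eq:cbar}) if and only if $\alpha_{2j}=\alpha_j^2$ for all $j$.
\end{proof}

Extend to $\cL$ the 2-adic Gauss valuation of $K(T)$, whose residue field is $k(T)$.
The Jacobian matrix of (\ref{eq:cbar}) over $k(T)$ is diagonal and invertible. By Hensel's lemma,
for each $\alpha\in E$ there is exactly one solution $c^\alpha$ of (\ref{eq:c}) that reduces to
$\alpha\gamma$. We call $\alpha$ its {\it label}. Now $\Gamma$ is a group of permutations of $E$,
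and the decomposition group of the valuation acts as $U$. Hence
$$
U\subset\Gamma.
$$
Another choice of $\gamma$, or of the extension of the valuation, changes the labelling by an element
of $\Gamma$. So the subgroup $\Gamma$ of ${\rm Sym}(E)$ does not depend on these choices.

The shift and the reversal of sequences commute with $\Gamma$. They act on labels by
$\alpha_j\mapsto\zeta^j\alpha_j$ and $\alpha_j\mapsto\alpha_{-j}$. Consequently $c^\alpha$ has minimal
period $t$ if and only if the support of $\alpha$ generates $\ZZ/t\ZZ$. It is even if and only if
$\alpha\in E^+$, which gives the formula for $d_t$. It is symmetric if and only if
$\alpha_j=\zeta^{nj}\alpha_{-j}$ for some $n$ and all $j$.

\section{The obstruction modulo 4}\label{section:Four}

We let $\Gamma$ act diagonally on pairs of labels $z=(\alpha,\beta)$ of two kinds:
{\it even pairs}, with $\alpha,\beta\in E^+$, and {\it mirror pairs}, with $\beta_j=\alpha_{-j}$.
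Each kind is preserved. We write $z_j=(\alpha_j,\beta_j)\in k^2$, and multiply such vectors
componentwise. The {\it slope\/} of a non-zero vector $(X,Y)$ is $X/Y\in k\cup\{\infty\}$.

Let $C$ be the class of $r$. For either kind of pair, the restriction of $z$ to $C$ is determined
by $z_r$. The possible $z_r$ form an $\FF_Q$-space of dimension two (dimension one for mirror pairs with $r=0$),
on which $U_C$ acts by scalars. If $z'_r=\kappa z_r\neq0$, then raising to the power $Q$ shows that
$\kappa\in\FF_Q$. So there are at most $Q+1$ possible slopes, and they correspond to the non-zero orbits of $U_C$.

Let $Z_C(z)$ be the set of pairs in the orbit $\Gamma z$ that agree with $z$ outside $C$.
Let $m_C(z)$ be the number of slopes of the non-zero vectors $z'_r$, with $z'\in Z_C(z)$.
This number does not depend on the choice of $r\in C$. Two majorities must intersect, so
\begin{equation}\label{eq:Majority}
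\mbox{if $z=z'$ outside $C$ and $m_C(z),\,m_C(z')>\frac{Q+1}2$, then $\Gamma z=\Gamma z'$}
\end{equation}
for pairs of the same kind. The purpose of this section is to bound $m_C$ from below.

\begin{theorem}\label{theorem:Merge}
Let $z$ be a pair of either kind, let $r=j+j'$ with $j\neq j'$, and suppose that $z_jz_{j'}\neq0$.
Let $C$ be the class of $r$.
\begin{enumerate}
\item[(a)] If $z_r=0$, then $m_C(z)\geq1$.
\item[(b)] If $z_r\neq0$, and $z_r$ and $z_jz_{j'}$ have different slopes, then
$$
m_C(z)\geq Q_C-w_r(j)-w_r(j').
$$
\end{enumerate}
\end{theorem}

We need a lemma that rules out cancellation among the terms of $B_r$.

\begin{lemma}\label{lemma:Characters}
Fix $r$. The characters $g\mapsto g_jg_{j'}$ of $U$, where $\{j,j'\}$ runs over the unordered pairs
with $j+j'=r$ and $j\neq j'$, are distinct.
\end{lemma}

\begin{proof}
Write $[j]=\{\pm j\}$. To a set $S$ of such symbols attach the character $\prod_{[j]\in S}g_j$.
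By uniqueness of binary expansions, two sets give the same character only if every class on which they
differ is contained in one and disjoint from the other. The classes consisting of one symbol are
$[0]$ and, if $3\mid t$, $[t/3]$. The only class with two symbols is that of order 5.

For $r=0$ the characters are $g_{2j}$ with $[j]\neq[0]$, and these are distinct.
For $r\neq0$ the set $S=\{[j],[j']\}$ has two elements, and it determines the pair because $j+j'=r$.
Suppose that two such sets are different but give the same character.
If they meet, they are $\{[j],[0]\}$ and $\{[j],[t/3]\}$. Then $[j]=[r]$ and $r=\pm r\pm t/3$,
which forces $[j]=[t/3]$, a contradiction. If they are disjoint, they are $\{[0],[t/3]\}$ and
the class of order 5. Then $3r=5r=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:Merge}]
Let $P\in k[X,Y]$ be a form of degree $m\geq1$ with $P(z'_r)=0$ for all $z'\in Z_C(z)$. We show that
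\begin{equation}\label{eq:Claim}
\nabla P(z_r)\cdot(z_jz_{j'})=0\qquad\mbox{if}\qquad m+w_r(j)+w_r(j')<Q.
\end{equation}

Put $\tau=\lambda_r-T=\sigma^{Q-1}$ and $\Lambda=W[[\tau]]$. Let $\cD$ be the 2-adic completion of
$W[[\sigma]][1/\sigma]$, a complete discrete valuation ring with uniformizer 2 and residue field $k((\sigma))$.
By lemma \ref{lemma:Labels} and Hensel's lemma, all $2^t$ solutions have entries in $\cD$.
The valuation of $\cD$ extends the Gauss valuation, and we use it to label them.

Let $\Gamma_r\subset\Gamma$ be their Galois group over the fraction field of $\Lambda$.
The ring they generate over $\Lambda$ is a domain, finite over a complete local ring.
It is therefore local, with residue field $k$, on which $\Gamma_r$ acts trivially.
The residue of $c_i^\alpha$ is $\alpha_i\gamma_i(0)$, and $\gamma_i(0)\neq0$ for $i\notin C$.
So $\Gamma_r$ changes labels only on $C$, and $\Gamma_rz\subset Z_C(z)$.

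Lift $P$ to a form $\tilde P$ over $W$, write $z=(\alpha,\beta)$, and consider
$$
\xi=\tfrac12\,\tilde P(c_r^\alpha,c_r^\beta).
$$
By the assumption on $P$, every $\Gamma_r$-conjugate of $\xi$ lies in $\cD$. Also $2\xi$ is integral over
the normal ring $\Lambda$. So the minimal polynomial of $\xi$ has coefficients in
$\Lambda[1/2]\cap\cD=\Lambda$. Hence the reduction $\bar\xi\in k((\sigma))$ is integral over $k[[\tau]]$,
that is, it has no pole.

We now compute $\bar\xi$. By Hensel's lemma, $\gamma$ lifts to a solution $\tilde\gamma$ of the equations
(\ref{eq:cbar}) read in $\cD$. Let $\tilde\alpha_i\in W$ be the Teichm\"uller lift of $\alpha_i$.
Then $\tilde\alpha\tilde\gamma$ also solves (\ref{eq:cbar}) in $\cD$.
Substituting $c^\alpha=\tilde\alpha\tilde\gamma+2\delta^\alpha$ in (\ref{eq:c}) and working modulo 4, we get
$$
\tau\,\delta_r^\alpha\equiv B_r(\alpha\gamma)\pmod 2,
$$
and likewise for $\beta$. Taylor's formula now gives, for some constant $\kappa\in k$,
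$$
\bar\xi=\kappa\gamma_r^m+\frac{\gamma_r^{m-1}}{\tau}
\sum_{\{i,i'\}}\gamma_i\gamma_{i'}\,\nabla P(z_r)\cdot(z_iz_{i'}),
$$
with the sum over the pairs occurring in $B_r$. Since $\gamma_r$ has order 1 and $\tau$ has order $Q-1$,
the sum is divisible by $\sigma^{Q-m}$.

For $g\in U$ we have $Z_C(gz)=gZ_C(z)$, so the same argument applies to $gz$ with the same $P$.
After division by $g_r^{m-1}$ it gives
$$
\sum_{\{i,i'\}}g_ig_{i'}\,\gamma_i\gamma_{i'}\,\nabla P(z_r)\cdot(z_iz_{i'})\equiv0\pmod{\sigma^{Q-m}}
\qquad\mbox{for all }g\in U.
$$
By lemma \ref{lemma:Characters} and the linear independence of characters, each term is separately
divisible by $\sigma^{Q-m}$. As $\gamma_j\gamma_{j'}$ has order $w_r(j)+w_r(j')$, this proves (\ref{eq:Claim}).

In case (a), $z$ vanishes on $C$, so $j,j'\notin C$ and both weights are zero. If $m_C(z)=0$, then
(\ref{eq:Claim}) applies to $P=X$ and to $P=Y$, and gives $z_jz_{j'}=0$, a contradiction.
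In case (b), let $P$ be a product of $m_C(z)$ linear forms, one for each slope that occurs.
Then $\nabla P(z_r)$ is a non-zero multiple of the linear form that vanishes at $z_r$.
It does not vanish at $z_jz_{j'}$, so the inequality in (\ref{eq:Claim}) must fail.
\end{proof}

\section{Symmetric cycles}\label{section:Symmetric}

In this section we prove the first part of theorem A.

\begin{theorem}\label{theorem:Symmetric}
For every finite set $\cT$ of odd periods, the Galois group of $\prod_{t\in\cT}\Phi_t$ over $\CC(a)$
is $\prod_{t\in\cT}S_{d_t}$.
\end{theorem}

We show that the group of $\Phi_t$ is doubly transitive, and that it contains an odd permutation
of small support. Let $C_1$ be the class of $1$, and put $Q_1=Q_{C_1}$ and $M=2^{(t+1)/2}$.
The formula for $d_t$ gives $M/2<d_t\leq M$ for $t\geq5$.

\begin{lemma}\label{lemma:Doubly}
For $t\geq7$, the group $\Gamma$ is doubly transitive on the roots of $\Phi_t$.
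\end{lemma}

\begin{proof}
Let $z=(\alpha,\beta)$ be an even pair with $\alpha\neq\beta$, such that both supports generate $\ZZ/t\ZZ$.
We move $z$ within its orbit to a standard form. Note that $Q_1\geq8$.

\smallskip\noindent{\sl Step 1: large supports.}
Choose $z$ in its orbit so that the sum of the sizes of the two supports is maximal.
Let $J$ be the support of $\alpha$, a union of classes. Suppose that $j,j'\in J$ and $r=j+j'\notin J$,
with $3r\neq0$. Then $j\neq j'$, both lie outside the class $C$ of $r$, and $Q_C\geq4$.
If $z_r=0$, theorem \ref{theorem:Merge}(a) contradicts maximality. Otherwise $z_r$ has slope $0$ and
$z_jz_{j'}$ does not, so $m_C(z)\geq4$. A slope other than $0$ and $\infty$ again contradicts maximality.

So the sum of two elements of $J$ lies in $J$ or is annihilated by 3. Given $r$ with $3r\neq0$,
write it as a sum of as few elements of $J$ as possible. Any two terms then have a sum annihilated by 3.
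This excludes two terms. With three or more, it would force 3 to annihilate each term, and hence $r$.
Thus $r\in J$. The same holds for $\beta$, so
\begin{equation}\label{eq:Full}
\alpha_j\beta_j\neq0\quad\mbox{whenever}\quad3j\neq0.
\end{equation}
All later moves preserve this property.

\smallskip\noindent{\sl Step 2: making $\alpha_1\neq\beta_1$.}
Let $C\neq C_1$ be a class, with least non-negative representative $n$. There is a {\it neighbour\/}
$n'=n\pm1$ with $3n'\neq0$, whose class is $C_1$ or has a smaller least representative.
Indeed, for $n=0$ take $n'=1$. Otherwise $n\geq3$ is odd, both $n-1$ and $(n+1)/2$ are less than $n$,
and $3(n-1)$, $3(n+1)$ cannot both vanish modulo $t$.

Suppose that $\alpha_1=\beta_1$, and take the least $n\geq0$ with $\alpha_n\neq\beta_n$.
Then $z_1$ and $z_{n'}$ have slope 1, while $z_nz_{n'}$ is non-zero and has another slope.
Apply theorem \ref{theorem:Merge}(b) to $1=\pm n'\mp n$. Since $n\notin C_1$, we get
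$m_{C_1}(z)\geq Q_1/2\geq4$. So we can arrange that $\rho=\alpha_1/\beta_1$ is not $0$, $1$ or $\infty$.

\smallskip\noindent{\sl Step 3: varying $\rho$.}
For any such pair, $z_2z_{-1}$ has slope $\rho^3\neq\rho$. The relation $1=2-1$ therefore gives
$m_{C_1}(z)\geq Q_1-3>(Q_1+1)/2$. By (\ref{eq:Majority}), we can replace $z_1$ by any vector of
$\FF_{Q_1}^2$ with slope in $\FF_{Q_1}\setminus\{0,1\}$, leaving the other classes unchanged.

\smallskip\noindent{\sl Step 4: the other classes.}
Let $C\neq C_1$, with $n$ and $n'$ as above. By theorem \ref{theorem:Merge}(a), applied to $n=n'\mp1$,
we may assume that $z_n\neq0$. As $\rho$ varies, the slope of $z_1z_{n'}$ takes at least three values.
This is clear if $n'\notin C_1$. Otherwise the slope is $\rho^{1+w}$, with $1\leq w\leq Q_1/2$.
This power map is a non-trivial endomorphism of $\FF_{Q_1}^*$, a group of odd order at least 7.
Either it is injective, or it attains all of its three or more values away from $\rho=1$.

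Choose $\rho$ so that the slope of $z_1z_{n'}$ differs from 1 and from the slope of $z_n$.
Let $z'$ be obtained from $z$ by putting $z'_j=(1,1)$ for $j\in C$. By theorem \ref{theorem:Merge}(b),
both $m_C(z)$ and $m_C(z')$ are at least $Q_C$. So $z'\in\Gamma z$, by (\ref{eq:Majority}).

Treating each class in turn, we reach a pair with $\rho\neq0,1,\infty$ and $z_j=(1,1)$ outside $C_1$.
By step 3, all such pairs lie in one orbit.
\end{proof}

The permutation of small support comes from the parameter $T=\lambda_1$, where the multipliers of
the fixed point $u=0$ are $\zeta^{\pm1}$.

\begin{lemma}\label{lemma:Few}
For $t\geq5$, there are at least $M-M/Q_1$ distinct even solutions at $T=\lambda_1$.
\end{lemma}

\begin{proof}
At $T=\lambda_1$, the even solutions of (\ref{eq:cbar}) over $k$ vanish on $C_1$. There are $M/Q_1$ of them,
half with $c_0=0$ and half with $c_0=\lambda_1$. Fix one. By the implicit function theorem, the equations
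(\ref{eq:c}) with $r\neq\pm1$ determine the $c_j$ near it as series in $W[[s]]$, where $s=c_1$.
So the even solutions over $\overline K$ with this reduction correspond to the zeros, in the open
unit disc, of
$$
F(s)=\sum_jc_j(s)\,c_{1-j}(s).
$$
Modulo 2, $F$ is a non-zero constant times $s^{Q_1}$. By Weierstrass preparation it has $Q_1$ zeros,
counted with multiplicity.

Differentiating (\ref{eq:c}) shows that $c_j'(s)\equiv0\pmod2$ for $j\neq\pm1$. Hence
$$
\tfrac12F'(s)=\sum_jc_j'\,c_{1-j}\equiv c_0+c_2\equiv c_0+\frac{s^2}{\lambda_2-\lambda_1}\pmod2,
$$
where $c_0$ is congruent to the constant $0$ or $\lambda_1$. In the first case $F'$ has two zeros in the disc,
counted with multiplicity, and in the second it has none. So $F$ has at least $Q_1-2$ distinct zeros
in the first case, and $Q_1$ in the second. Summing over the reductions gives the result.
\end{proof}

To determine the parity we work over the real numbers, with $\zeta=e^{2\pi\sqrt{-1}/t}$.
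The next proof separates the first Fourier mode from the higher ones, as is done for Sobolev
inequalities on cycles in \cite{FI}.

\begin{lemma}\label{lemma:Real}
For $t\geq5$ and $2\cos(2\pi/t)\leq T\leq2$, every real even solution is constant.
\end{lemma}

\begin{proof}
The $c_j$ are real. Put $\theta=\pi/t$ and
$$
b_j=\frac{c_j}{2-\lambda_1},\qquad
\omega=\frac{2-T}{2-\lambda_1}\in[0,1],\qquad
\mu_j=\frac{2-\lambda_j}{2-\lambda_1}=\frac{\sin^2j\theta}{\sin^2\theta},\qquad
V=\sum_{j\neq0}b_j^2.
$$
Suppose that $V>0$. Equation (\ref{eq:c}) for $r=0$ reads $V=b_0(\omega-b_0)$, so $V\leq b_0$ and $V\leq1/4$.
For $r\neq0$ it reads
\begin{equation}\label{eq:b}
(\mu_r-\omega+2b_0)\,b_r=-\sum_{j\neq0,r}b_jb_{r-j}.
\end{equation}
For $2\leq r\leq t-2$ this gives $|b_r|\leq V/(\mu_r-1)$, where
$\mu_r-1\geq\kappa:=\mu_2-1=4\cos^2\theta-1>1.61$. Moreover
$$
\sum_{r=2}^{t-2}\frac1{\mu_r-1}
=\frac{\tan\theta}2\sum_{r=2}^{t-2}\bigl(\cot(r-1)\theta-\cot(r+1)\theta\bigr)
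=\tan\theta\,(\cot\theta+\cot2\theta)<\frac32.
$$
Therefore $Y:=\sum_{r=2}^{t-2}b_r^2\leq3V^2/(2\kappa)$. Now (\ref{eq:b}) with $r=1$ gives
$$
2V|b_1|\leq2|b_1||b_2|+Y\leq\frac{2V|b_1|}{\kappa}+\frac{3V^2}{2\kappa},
\qquad\mbox{so}\qquad |b_1|\leq\frac{3V}{4(\kappa-1)}<1.23\,V.
$$
Then $V=2b_1^2+Y<(3.03+0.94)V^2$, which contradicts $V\leq1/4$.
\end{proof}

Let $D_t\in\ZZ[a]$ be the discriminant of $\Phi_t$, and let $a_t=1-(1-\cos(2\pi/t))^2$ be the value of $a$
at $T=\lambda_1$. We have $0<a_5<a_7<\cdots<1$.

\begin{lemma}\label{lemma:Odd}
For $t\geq5$, the polynomial $D_t$ has a zero of odd order at $a_t$, and no zero of odd order in the interval $(a_t,1)$.
\end{lemma}

\begin{proof}
Apart from finitely many real $a$, the real roots of $\Phi_t$ correspond to the real even solutions of
minimal period $t$, and the sign of $D_t$ is $(-1)^n$, where $n$ is the number of pairs of non-real roots.
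By lemma \ref{lemma:Real} there are no real roots for such $a$ in $(a_t,1)$, which proves the second claim.
For the first, it suffices to find exactly two when $T$ is slightly less than $\lambda_1$.

The solutions are bounded as $T\to\lambda_1$. By lemma \ref{lemma:Real}, the real even ones approach
one of the constants $0$ and $2-T$. The second is a simple solution, since the Jacobian of (\ref{eq:c})
there is diagonal, with entries $\lambda_j+T-4\neq0$. Near the first, solve the equations with $r\neq\pm1$
in terms of $s=c_1$ and $T$. The resulting $c_j$ are $O(s^2)$, with
$$
c_0=\frac{2s^2}{2-T}+O(s^3),\hskip 40pt c_2=\frac{s^2}{\lambda_2-T}+O(s^3).
$$
The remaining equation is $(\lambda_1-T)s=2s(c_0+c_2)+O(s^4)$. For $s\neq0$ it defines the curve
$$
\lambda_1-T=\frac{4-2/\kappa}{2-\lambda_1}\,s^2+O(s^3),
$$
with $\kappa$ as in the previous proof. The coefficient is positive. So there are exactly two non-constant
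real even solutions, and they have minimal period $t$ because $c_1\neq0$.
\end{proof}

The last ingredient is a classical bound of Bochert (see \cite[section 5.4]{DM}).
We include the proof to fix the constants.

\begin{lemma}\label{lemma:Bochert}
Suppose that a doubly transitive group of degree $n$ has a non-identity element moving at most $m_0$ points,
where $m_0\geq6$ and $n>4m_0+2$. Then the group contains $A_n$.
\end{lemma}

\begin{proof}
Let $g\neq1$ have a support $S$ of least size $m$. If $m\leq3$, then $g$ is a transposition or a 3-cycle,
and a primitive group with such an element contains $A_n$. Suppose that $m\geq4$, and fix $x\in S$.
Choose a random conjugate $h$ of $g$, with support $S'$, conditioned on $x\in S'$ and $gx\notin S'$.
By double transitivity, any third point lies in $S'$ with conditional probability at most $(m-1)/(n-m)$.
So some such $h$ has $|S\cap S'|\leq1+(m-1)(m-2)/(n-m)$.

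The commutator of $g$ and $h$ is non-trivial, because $gS'\neq S'$, and it moves at most $3|S\cap S'|$ points.
Thus $m\leq3|S\cap S'|$. This gives $n\leq4m+6/(m-3)\leq4m_0+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:Symmetric}]
We first treat a single period. The polynomials $\Phi_1=x^2-2x+a$ and $\Phi_3=x^2+a+1$ have group $S_2$.
The specialization of $\Phi_5$ at $a=1$ has group $S_6$ over $\QQ$ \cite[section 3]{RV09}.
So $\Phi_5$ has group $S_6$ over $\QQ(a)$, and hence over $\CC(a)$, by (\ref{eq:Infinity}).

Let $t\geq7$. The local monodromy about $a_t$ permutes only solutions with the same limit.
By lemma \ref{lemma:Few}, its action $\iota$ on the roots of $\Phi_t$ is a product of at most $M/Q_1$
transpositions. By lemma \ref{lemma:Odd}, $\iota$ is odd. For $t=7$ we have $M/Q_1=2$, so $\iota$ is a transposition.
For $t=9$ we have $M/Q_1=4$, so $\iota$ moves at most 6 of the 28 roots. For $t\geq11$ we have $Q_1\geq16$,
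so $\iota$ moves at most $M/8-2$ roots, while $d_t>M/2$. In each case the group is $S_{d_t}$,
by lemma \ref{lemma:Doubly} and, for $t\geq9$, lemma \ref{lemma:Bochert}.

Now let $\cG\subset\prod_{t\in\cT}S_{d_t}$ be the joint group. Its commutator subgroup projects onto each $A_{d_t}$.
These groups are trivial for $t\leq3$, and they are non-abelian, simple and pairwise non-isomorphic for $t\geq5$.
By Goursat's lemma, $\cG$ contains their product. It remains to show that no non-empty product of distinct $D_t$
is a square in $\CC(a)$. If the largest period $t$ in the product is at least 5, then the product has a zero
of odd order at $a_t$, by lemma \ref{lemma:Odd}. Otherwise the claim is clear from $D_1=4(1-a)$ and $D_3=-4(1+a)$.
\end{proof}

\section{Asymmetric cycles}\label{section:Asymmetric}

We turn to the second part of theorem A.

\begin{theorem}\label{theorem:Asymmetric}
For odd $t\geq7$, the asymmetric solutions of (\ref{eq:x}) of minimal period $t$ are all conjugate over $\CC(a)$.
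\end{theorem}

We identify a label $\alpha$ with its mirror pair, so that $z_j=(\alpha_j,\alpha_{-j})$.
Call $\alpha$ {\it full\/} if none of its entries vanishes.

\begin{lemma}\label{lemma:Full}
For $t\geq9$, every $\Gamma$-orbit of labels of minimal period $t$ contains a full label.
\end{lemma}

\begin{proof}
Choose $\alpha$ in the orbit with a support $J$ of maximal size. Then $J=2J$, and $J$ generates $\ZZ/t\ZZ$.
Suppose that $j,j'\in J$ and $r=j+j'\notin J$, so that $j\neq j'$. Let $C$ be the class of $r$.
By maximality and theorem \ref{theorem:Merge}(a), we have $\alpha_{-r}\neq0$. So $-r$ is not of the form $2^ir$,
which implies $Qr=r$ and $Q\geq8$. By maximality only the slopes $0$ and $\infty$ occur in $Z_C(\alpha)$.
Theorem \ref{theorem:Merge}(b) then gives $w_r(j)+w_r(j')\geq Q-2$. As $j'\neq\pm j$, this sum is at most $3Q/4$.
Hence $Q=8$ and $j,j'\in C$, so $j$ and $j'$ have order 7.

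Thus the sum of two elements of $J$ lies in $J$ unless both have order 7. Since $t\neq7$, there is $n\in J$
with $7n\neq0$, and then $J+n=J$. If $j,j'\in J$ have order 7, then $n+j\in J$ does not.
So $n+j+j'\in J$, and therefore $j+j'\in J$. We conclude that $J$ is closed under addition, and $J=\ZZ/t\ZZ$.
\end{proof}

For a full label put $\rho_j=\alpha_j/\alpha_{-j}$. The label is symmetric if and only if $\rho$ is a
homomorphism $\ZZ/t\ZZ\to k^*$. A {\it triangle\/} is a triple $(j_1,j_2,j_3)$ of non-zero residues with sum zero.
It is {\it bad\/} if $\rho_{j_1}\rho_{j_2}\rho_{j_3}\neq1$. Since $\rho_{-j}=\rho_j^{-1}$, a full label
is asymmetric if and only if it has a bad triangle. Since also $\rho_{2j}=\rho_j^2$, the entries of a bad
triangle are distinct, even up to sign. A class is {\it active\/} if it contains an entry of a bad triangle.

\begin{lemma}\label{lemma:Active}
If two full labels agree outside a class $C$, and $C$ is active for both, then they lie in the same $\Gamma$-orbit.
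\end{lemma}

\begin{proof}
By (\ref{eq:Majority}), it suffices to show that $m_C(\alpha)>(Q+1)/2$ when $C$ is active.
Write a bad triangle as $(-r,j,j')$, with $r\in C$. Then $\rho_j\rho_{j'}\neq\rho_r$, so
theorem \ref{theorem:Merge}(b) applies. If $j,j'\notin C$, it gives $m_C(\alpha)\geq Q$.

This is the only case when $r$ has order $n=3$, $5$ or $7$. For then $C\cup\{0\}$ is a subgroup,
and $\rho_r^Q=\rho_{Qr}$ gives $\rho_r^n=1$, so $\rho$ is a homomorphism on this subgroup.

Otherwise $Q=2^e$ with $e\geq3$. Assign to $\pm2^ir$ the position $i\in\ZZ/e\ZZ$. The entries of the triangle
that lie in $C$ have distinct positions, and any one of them may be chosen as $-r$.
If there are two, we can choose it so that the other has weight at most $2^{\lfloor e/2\rfloor}\leq Q/4$.
If there are three, then $e\geq4$, because $\pm1\pm2\pm4\not\equiv0\pmod9$. Choose as $-r$ an entry whose
preceding position is vacant. The two weights then add up to at most $Q/4+Q/8$.
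In both cases $m_C(\alpha)\geq5Q/8>(Q+1)/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:Asymmetric}]
Let $t\geq9$. By lemma \ref{lemma:Full}, it suffices to pass from one full asymmetric label $\alpha$
to another, $\alpha'$, by the moves of lemma \ref{lemma:Active}.

Call two distinct non-zero classes adjacent if some triangle meets both. The triangles $(1,j,-1-j)$
show that this graph is connected. Suppose that a triangle has one or two entries in $C$, and let $s\neq0$
be their sum. Multiplying $\alpha_j$ by $\zeta^{nj}$ for $j\in C$ multiplies the product of $\rho$ over
the triangle by $\zeta^{2ns}$. Hence
\begin{equation}\label{eq:Three}
\mbox{this product takes at least three values as $\alpha$ varies on $C$.}
\end{equation}
In particular, if $C$ is active and $C'$ is adjacent to it, then a move on $C$ can make a common triangle bad,
and so make $C'$ active.

Choose a spanning tree, rooted at a class that is active for $\alpha'$. We remove its leaves one at a time,
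maintaining two properties: $\alpha=\alpha'$ on the removed classes, and the remaining tree contains an active class.
Let $C$ be a leaf other than the root, with parent $C'$, and fix a triangle that meets both.
By moves along a path in the remaining tree, make $C'$ active. By (\ref{eq:Three}), a move on $C'$
can make the triangle bad both for the present values of $\alpha$ on $C$ and for the values of $\alpha'$ on $C$.
A move on $C$ now replaces the former by the latter, and $C'$ stays active. Remove $C$.
When only the root remains, it is active for both $\alpha$ and $\alpha'$, and one more move gives $\alpha'$.

Finally, let $t=7$. Here $\alpha_{\pm1}\in\FF_8$, and $\FF_8^*$ is generated by $\zeta$. So $\alpha$ is asymmetric
precisely when exactly one of $\alpha_1,\alpha_{-1}$ vanishes. If $\alpha_1=0$, theorem \ref{theorem:Merge}(b)
applied to $1=-2-4$ gives $m_{C_1}(\alpha)\geq2$. Hence all asymmetric labels with the same value of
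$\alpha_0\in\FF_2$ lie in one $\Gamma$-orbit.
The automorphism $T\mapsto4-T$ of $K(T)$ over $K(a)$ preserves the Gauss valuation and is trivial on its
residue field. Extend it to an automorphism $\psi$ of $\cL$ that preserves the chosen valuation.
The mean of the $x_i$ is $c_0+T/2$, so the solution $(\psi(x_i))$ has zeroth coefficient
$\psi(c_0)+2-T$. This reduces to $(\alpha_0+1)T=(\alpha_0+1)\gamma_0$. So $\psi$ exchanges the two values of $\alpha_0$.
\end{proof}

\section{Repeated periods over finite fields}\label{section:Statistics}

Theorem B follows from theorem A by standard arguments. We use Chebotarev's theorem for number fields and for
function fields \cite{FJ}. For a fixed geometrically irreducible Galois cover of the line over $\QQ$,
and for $\FF_q$ of sufficiently large characteristic, the latter says that the Frobenius classes of the
unramified points $a\in\FF_q$ are equidistributed in the Galois group, with error $O(q^{-1/2})$.
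We also use Siegel's theorem \cite{Serre}: if a non-constant function on a smooth, projective, geometrically
irreducible curve over $\QQ$ takes integer values at infinitely many rational points, then the curve has genus zero
and the function has at most two distinct poles.

\begin{proof}[Proof of theorem B]
Let $X$ be the smooth projective curve whose function field is generated over $\QQ(a)$ by all
points of the periods under consideration, and let $\cG$ be its Galois group over $\QQ(a)$.
By (\ref{eq:Infinity}), $X$ is geometrically irreducible, and its ramification indices over $a=\infty$ are at most 2.

(i) In large characteristic, the periodic points remain distinct for all but a bounded number of $a\in\FF_q$.
The exceptional parameters contribute $O(1/q)$, since there are never more than $2^t$ points of period $t$.
For the other parameters, the points in $\FF_q^2$ are those fixed by Frobenius.
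By theorem A(i), a uniform element of $\cG$ induces independent uniform permutations of the roots of the $\Phi_t$,
and $\nu(t,i)$ is the probability that such a permutation has $i$ fixed points.
By theorem A(ii) and Burnside's lemma, the mean number of fixed points among the points of asymmetric
$t$-cycles is 1. Division by $t$ gives the mean number of cycles.

(ii) For all but finitely many integers $a_0$, the periodic points remain distinct at $a=a_0$.
Their Galois group over $\QQ$ is then a subgroup $\cH\subset\cG$, and $a_0$ is the value of $a$ at a rational
point of $X/\cH$. On this curve $a$ has at least $[\cG:\cH]/2$ distinct poles. By Siegel's theorem,
$[\cG:\cH]\leq4$ for all but finitely many $a_0$. The image of $\cH$ in $S_{d_t}$ then contains $A_{d_t}$.

By lemma \ref{lemma:Odd}, $D_t$ has zeros of odd order at all $\varphi(t)/2\geq3$ conjugates of $a_t$.
So the curve $y^2=D_t(a)$ has positive genus, and $D_t(a_0)$ is a square for only finitely many integers $a_0$.
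For the remaining $a_0$ the image of $\cH$ is $S_{d_t}$, and Chebotarev's theorem gives the density $\nu(t,i)$.

By theorem A(ii), $\cH$ has at most four orbits on the points of asymmetric $t$-cycles. So its elements fix
at most four of these points on average. An element that fixes one of them fixes its whole cycle and the image
of that cycle under $G$, which makes $2t$ points. The proportion of such elements is therefore at most $2/t$.
\end{proof}

\section{Concluding remarks}\label{section:Remarks}

At odd periods, we have shown that reversibility is the only cause of reducibility for the periodic points of
the area-preserving H\'enon family, and that the symmetric cycles can be permuted arbitrarily by monodromy.
Over finite fields this yields the statistics predicted by random involutions. Three questions remain.

\vspace{5pt}
\noindent{\bf (1)}
A symmetric cycle of even period has two points on the fixed set of $G$ or two on that of $H$,
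so the Galois group must preserve a pairing. Our proof does not cover this case. The $\lambda_j$ then collide
modulo 2, and the Carlitz torsion fields that arise are in general wildly ramified.
One would need a version of theorem \ref{theorem:Merge} in that setting.

\vspace{5pt}
\noindent{\bf (2)}
For asymmetric cycles we have proved transitivity, which is all that theorem B requires.
The Galois group commutes with the dihedral group generated by $G$ and $H$. It is natural to ask whether
it has bounded index in the centralizer of that group.

\vspace{5pt}
\noindent{\bf (3)}
The exceptional integers in theorem B(ii) depend on $t$, and we do not know a single integer $a$ for which
$\Phi_t$ has group $S_{d_t}$ for every odd $t$. The distribution $1-e^{-x}(1+x)$ conjectured in \cite{RV05}
concerns periods comparable with the size of the field. The degrees of our curves grow exponentially with
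the period, so Chebotarev's theorem gives no information in that range.

\begin{thebibliography}{99}

\bibitem{Arai} Z.~Arai, On loops in the hyperbolic locus of the complex H\'enon map and their monodromies,
{\it Physica D} {\bf 334} (2016) 133--140.

\bibitem{Bousch} T.~Bousch, {\it Sur quelques probl\`emes de dynamique holomorphe}, thesis,
Universit\'e de Paris-Sud, Orsay (1992).

\bibitem{BuffTan} X.~Buff and Tan Lei, The quadratic dynatomic curves are smooth and irreducible,
in {\it Frontiers in complex dynamics}, Princeton University Press (2014) 49--72.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, {\it Permutation groups}, Springer (1996).

\bibitem{Doyle} J.~R.~Doyle, H.~Krieger, A.~Obus, R.~Pries, S.~Rubinstein-Salzedo and L.~W.~West,
Reduction of dynatomic curves, arXiv:1703.04172.

\bibitem{EG} A.~Endler and J.~A.~C.~Gallas, Conjugacy classes and chiral doublets in the H\'enon Hamiltonian
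repeller, {\it Phys. Lett. A} {\bf 356} (2006) 1--7.

\bibitem{Fakhruddin} N.~Fakhruddin, The algebraic dynamics of generic endomorphisms of $\mathbb{P}^n$,
{\it Algebra Number Theory} {\bf 8} (2014) 587--608.

\bibitem{FI} R.~L.~Frank and P.~Ivanisvili, The sharp log Sobolev inequality on finite cycles, arXiv:2605.29035.

\bibitem{FJ} M.~D.~Fried and M.~Jarden, {\it Field arithmetic}, third edition, Springer (2008).

\bibitem{GT} I.~Gorbovickis and J.~Taflin, Independence of multipliers in several variables complex dynamics,
arXiv:2411.12856.

\bibitem{Hayes} D.~R.~Hayes, Explicit class field theory for rational function fields,
{\it Trans. Amer. Math. Soc.} {\bf 189} (1974) 77--91.

\bibitem{MS} R.~S.~MacKay and T.~Shardlow, The multiplicity of bifurcations for area-preserving maps,
{\it Bull. London Math. Soc.} {\bf 26} (1994) 382--394.

\bibitem{Morton} P.~Morton, Galois groups of periodic points, {\it J. Algebra} {\bf 201} (1998) 401--428.

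\bibitem{RV05} J.~A.~G.~Roberts and F.~Vivaldi, Signature of time-reversal symmetry in polynomial automorphisms
over finite fields, {\it Nonlinearity} {\bf 18} (2005) 2171--2192.

\bibitem{RV09} J.~A.~G.~Roberts and F.~Vivaldi, A combinatorial model for reversible rational maps over finite
fields, {\it Nonlinearity} {\bf 22} (2009) 1965--1982; arXiv:0905.4135.

\bibitem{Serre} J.-P.~Serre, {\it Lectures on the Mordell--Weil theorem}, third edition, Vieweg (1997).

\end{thebibliography}

\end{document}
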